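\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{On the contractivity of the heat maximal operator at the derivative level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine, for every dimension $d$ and exponent $1\le p\le\infty$, whether the best constant in $\|\nabla M_Gf\|_p\le\gamma\|\nabla f\|_p$ is smaller than, equal to or larger than $1$, where $M_G$ is the heat maximal operator. On the line the constant $1$ of Carneiro and Svaiter is not optimal for any $1<p<\infty$. For $d\ge2$ their inequality is optimal for $p\in\{2,\infty\}$ and false for all other $p$. For $2\le p<\infty$, the strict contraction on the line extends to all even kernels close to the Gaussian, including compactly supported ones.
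\end{abstract}

\section{Introduction}

\subsection{Historical background}
Kinnunen \cite{Ki} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$. His argument bounds the gradient by the $L^p$ norm of the operator, so it cannot tell whether taking the maximal function increases or decreases $\|\nabla f\|_p$. For the uncentered operator on the line this question is now completely answered. The best constant is $1$ for $p=1$ \cite{AP} and $\sqrt2-1$ for $p=\infty$ \cite{ACP}. Liao, Madrid and Palsson \cite{LMP} recently computed it for $1<p<\infty$ and found it to be smaller than $1$. They point to the corresponding question for centered operators and operators of convolution type.

Less is known in the centered setting. For the Hardy--Littlewood operator on the line, Kurka \cite{Ku} proved the bound for $p=1$ with a large constant, and the constant $1$ is known for characteristic functions \cite{BW}; see \cite{CW} for other kernels. The basic contraction results are those of Carneiro and Svaiter \cite{CS} for the Gauss and Poisson kernels, recalled below. They rest on the fact that the maximal function is subharmonic where it exceeds the initial datum. Versions for other differential equations were obtained in \cite{BES,CFS}.

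\subsection{Best constants for operators of convolution type}
A \emph{kernel} is a function $\varphi\ge0$ on $\R^d$ with integral $1$. We write $\varphi_s(x)=s^{-d}\varphi(x/s)$ and
\[
M_\varphi f=\sup_{s>0}|f|*\varphi_s,\qquad
\gamma_\varphi(d,p)=\sup\frac{\|\nabla M_\varphi f\|_p}{\|\nabla f\|_p},
\]
where the last supremum is over nonconstant $f\in W^{1,p}(\R^d)$. The numerator is $\infty$ if $M_\varphi f$ has no weak gradient in $L^p$. The Gauss and Poisson kernels are
\[
G(x)=(4\pi)^{-d/2}e^{-|x|^2/4},\qquad P(x)=c_d(1+|x|^2)^{-(d+1)/2}.
\]
Theorems 1 and 2 of \cite{CS} state that
\begin{equation}\label{CS}
\gamma_G(d,p)\le1\ \text{ and }\ \gamma_P(d,p)\le1\qquad\text{if } d=1,\ 1\le p\le\infty,\ \text{ or if } d\ge2,\ p\in\{2,\infty\}.
\end{equation}
This leaves two questions: whether \eqref{CS} holds for the remaining exponents, and whether the constant $1$ is optimal when it does hold. Our main result answers both for the heat maximal operator.

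\begin{theorem}\label{main}
Let $d\ge1$ and $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] If $d=1$ and $1<p<\infty$, then $\gamma_G(d,p)<1$.
\item[(ii)] If $p=\infty$, or $d=p=1$, or $d\ge2$ and $p=2$, then $\gamma_G(d,p)=1$.
\item[(iii)] If $d\ge2$ and $p\notin\{2,\infty\}$, then $\gamma_G(d,p)>1$.
\end{enumerate}
\end{theorem}

The main work is in part (i). Its proof is stable under changes of the kernel, so it gives contractions in situations where no maximum principle is assumed. For $\psi\in C^2(\R)$ put
\[
\|\psi\|_*=\sup_{x\in\R}\,(1+|x|)^4\big(|\psi(x)|+|\psi'(x)|+|\psi''(x)|\big).
\]

\begin{theorem}\label{stable}
For every $2\le p<\infty$ there is $\delta_p>0$ such that $\gamma_\varphi(1,p)<1$ for every even kernel $\varphi\in C^2(\R)$ with $\|\varphi-G\|_*<\delta_p$. In particular, $\gamma_\varphi(1,p)<1$ if $\varphi$ is the kernel proportional to $(1-x^2)_+^\nu$ and $\nu$ is large enough, depending on $p$.
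\end{theorem}

The Poisson kernel behaves differently, already on the line.

\begin{theorem}\label{poisson}
In all cases covered by \eqref{CS} we have $\gamma_P(d,p)=1$. If $d\ge2$, and $1\le p<2-\frac1d$ or $3<p<\infty$, then $\gamma_P(d,p)>1$.
\end{theorem}

Subharmonicity alone cannot give part (i) of Theorem \ref{main}, since the Poisson maximal function has the same property. We replace it by a quantitative estimate. If $u$ is the heat extension of $f$, then $\|f'\|_p^p$ is an integral over the half-plane, and we show that passing to $M_Gf$ removes at least the contribution of the region $\{u_t>0\}$. We then prove a one-sided Littlewood--Paley inequality, which implies that this region always carries a fixed proportion of the integral. These tools are developed in Section 3.

\section{Preliminaries}

We write $a_\pm=\max\{\pm a,0\}$ and $H_tf=f*G_{\sqrt t}$, and we denote the centered Hardy--Littlewood maximal operator by $M$. Constants $C$ and $c$ may depend on $p$ and $d$.

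If $f$ is bounded and Lipschitz, then so is $M_\varphi f$. We often use lower semicontinuity: if uniformly Lipschitz functions $w_n$ converge locally uniformly to $w$, then $\|\nabla w\|_p\le\liminf\|\nabla w_n\|_p$. The same holds for $\int\Phi(\nabla w)$ when $\Phi\ge0$ is convex.

Let $1<p<\infty$ and suppose that $M_\varphi\le CM$. To bound $\gamma_\varphi(d,p)$ from above it is enough to consider nonnegative $f\in C_c^\infty(\R^d)$. Indeed, $|f|$ has the same gradient norm as $f$ and is a limit in $W^{1,p}$ of such functions $f_n$. Then $M_\varphi f_n\to M_\varphi f$ in $L^p$, and the bound passes to the limit by weak compactness.

For $F$ defined on $\R\times(0,\infty)$ we set
\[
\|F\|_{X_p}=\Big\|\Big(\int_0^\infty|F(\cdot,t)|^2\,\d t\Big)^{1/2}\Big\|_{L^p(\R)}.
\]
We use the following classical facts for $1<p<\infty$; see \cite[Chapters II and IV]{St}. If $k\in C^1(\R)$, $\int k=0$ and $|k(x)|+|k'(x)|\le B(1+|x|)^{-3}$, then
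\begin{equation}\label{LP}
\|t^{-1/2}\,h*k_{\sqrt t}\|_{X_p}\le CB\|h\|_p.
\end{equation}
For $k=G'$ the inequality can be reversed:
\begin{equation}\label{LP2}
c\|h\|_p\le\|\partial_xH_th\|_{X_p}\le C\|h\|_p.
\end{equation}
We also need that, uniformly in $\lambda>0$,
\begin{equation}\label{vec}
\|H_{\lambda t}F(\cdot,t)\|_{X_p}\le C\|F\|_{X_p}.
\end{equation}
For $p\ge2$ this follows by duality from $\int(H_sF)^2h\le\int F^2\,Mh$, valid for $h\ge0$. The case $p<2$ follows because the operator in \eqref{vec} is self-adjoint.

The next lemma transfers examples to higher dimensions.

\begin{lemma}\label{dimension}
Let $\varphi\in\{G,P\}$ and $1\le p\le\infty$. Let $0\not\equiv f\in W^{1,p}(\R^d)$ be nonnegative and Lipschitz, with limit $0$ at infinity. Then $\gamma_\varphi(d',p)\ge\|\nabla M_\varphi f\|_p/\|\nabla f\|_p$ for all $d'\ge d$.
\end{lemma}

\begin{proof}
Let $d'>d$. Take a nonzero, nonnegative $\psi\in C_c^\infty(\R^{d'-d})$ and put $F_R(x,y)=f(x)\psi(y/R)$. The marginal on $\R^d$ of the $d'$-dimensional kernel is the $d$-dimensional kernel. Hence
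\[
(F_R*\varphi_s)(x,Ry)-\psi(y)\,(f*\varphi_s)(x)\to0\qquad(R\to\infty),
\]
uniformly in $x,y$ and in $s\le S$, for every fixed $S$. Both terms are bounded by $\|\psi\|_\infty\|f*\varphi_s\|_\infty$, which tends to $0$ as $s\to\infty$. Therefore $M_\varphi F_R(x,Ry)\to\psi(y)M_\varphi f(x)$ uniformly. Lower semicontinuity of the norm of $\nabla_x$ gives
\[
\liminf_{R\to\infty}R^{-(d'-d)/p}\|\nabla M_\varphi F_R\|_p\ge\|\psi\|_p\|\nabla M_\varphi f\|_p,
\]
while $R^{-(d'-d)/p}\|\nabla F_R\|_p\to\|\psi\|_p\|\nabla f\|_p$.
\end{proof}

\section{New tools}

In this section $d=1$, $1<p<\infty$, and $0\not\equiv f\in C_c^\infty(\R)$ is nonnegative. Double integrals are over $\R\times(0,\infty)$ unless indicated otherwise.

Let $\varphi$ be an even kernel with $\|\varphi\|_*<\infty$, and let $u(\cdot,t)=f*\varphi_{\sqrt t}$. Then
\begin{equation}\label{derivatives}
u_x=f'*\varphi_{\sqrt t},\qquad u_{xx}=t^{-1/2}f'*(\varphi')_{\sqrt t},\qquad u_t=-\tfrac12t^{-1/2}f'*(x\varphi)_{\sqrt t}.
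\end{equation}
Our first estimate comes from building the supremum one scale at a time, starting with the large scales.

\begin{lemma}\label{backward}
Let $\Phi\in C^2(\R)$ be convex with $0\le\Phi(\xi)\le|\xi|^p$. Then
\[
\int_\R\Phi\big((M_\varphi f)'\big)\le\iint\Phi''(u_x)\,(u_{xx})_-\,(u_t)_-.
\]
\end{lemma}

\begin{proof}
Fix $0<a<b$. On $\R\times[a,b]$ the functions $u,u_x,u_{xx},u_t$ are continuous and $O((1+|x|)^{-3})$. Let $a=t_0<\dots<t_N=b$ be equally spaced and write $u_j=u(\cdot,t_j)$. Define
\[
w_N=u_N,\qquad w_j=\max\{u_j,w_{j+1}\},\qquad h_j=w_j-w_{j+1}\qquad(0\le j<N).
\]
These functions are Lipschitz and belong to $W^{1,1}(\R)$. Since $w_{j+1}\ge u_{j+1}$,
\[
0\le h_j\le(u_j-u_{j+1})_+\le\int_{t_j}^{t_{j+1}}(u_t)_-\,\d t.
\]
We have $w_j'=u_j'$ on the open set $\{h_j>0\}$, and $h_j'=0$ almost everywhere on its complement. By convexity,
\[
\Phi(w_j')-\Phi(w_{j+1}')\le\Phi'(w_j')h_j'=\Phi'(u_j')h_j'\qquad\text{a.e.}
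\]
The integral of the right-hand side equals $-\int\Phi''(u_j')u_j''h_j$. Summing over $j$ gives
\[
\int_\R\Phi(w_0')\le\|u_x(\cdot,b)\|_p^p+\sum_{j=0}^{N-1}\int_{t_j}^{t_{j+1}}\!\!\int_\R\Phi''(u_j')\,(u_j'')_-\,(u_t)_-\,\d x\,\d t.
\]
As $N\to\infty$, the sum converges by dominated convergence to the integral of $\Phi''(u_x)(u_{xx})_-(u_t)_-$ over $\R\times[a,b]$, and $w_0\to\sup_{a\le t\le b}u(\cdot,t)$ uniformly. As $a\to0$ and $b\to\infty$, this supremum converges uniformly to $M_\varphi f$, and $\|u_x(\cdot,b)\|_p\le\|f'\|_1\|\varphi_{\sqrt b}\|_p\to0$. Lower semicontinuity completes the proof.
\end{proof}

For the rest of this section $\varphi=G$, so that $u(\cdot,t)=H_tf$ and $u_t=u_{xx}$. Put $V=M(f')$. Then $V>0$, $|u_x(x,t)|\le V(x)$ and $\|V\|_p\le C\|f'\|_p$. Define
\[
D(f)=\begin{cases}\displaystyle\iint V^{p-2}(u_t)_+^2,&1<p<2,\\[8pt]
\displaystyle\iint|u_x|^{p-2}(u_t)_+^2,&2\le p<\infty.\end{cases}
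\]

\begin{lemma}\label{deficit}
We have $\|(M_Gf)'\|_p^p\le\|f'\|_p^p-p(p-1)D(f)$.
\end{lemma}

\begin{proof}
For $\Phi$ as in Lemma \ref{backward} we have $\frac{\d}{\d t}\int\Phi(u_x)=-\int\Phi''(u_x)u_t^2$, and therefore
\begin{equation}\label{energy}
\int_\R\Phi(f')=\iint\Phi''(u_x)\,u_t^2.
\end{equation}
Together with Lemma \ref{backward}, this gives
\[
\int_\R\Phi\big((M_Gf)'\big)+\iint\Phi''(u_x)(u_t)_+^2\le\int_\R\Phi(f').
\]
For $p\ge2$ take $\Phi(\xi)=|\xi|^p$. For $p<2$ take $\Phi(\xi)=(\varepsilon^2+\xi^2)^{p/2}-\varepsilon^p$, which increases to $|\xi|^p$ as $\varepsilon\downarrow0$ and satisfies
\begin{equation}\label{regularized}
\Phi''(\xi)\ge p(p-1)(\varepsilon^2+\xi^2)^{(p-2)/2}.
\end{equation}
Then use $|u_x|\le V$ and monotone convergence.
\end{proof}

We must show that $D(f)$ is bounded below by a multiple of $\|f'\|_p^p$. The reason is that a nonnegative function on the line cannot decay quickly under the heat flow. In the next lemma the exponent $1/2$ would be trivial, and the point is to improve on it.

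\begin{lemma}\label{slow}
There are $\theta<1/2$ and $C$, depending only on $p$, with the following property. If $K\ge1$ and $F\ge0$ is measurable with $F(\cdot,t)\in L^1(\R)$ for every $t$, then
\[
\|H_tF(\cdot,t)\|_{X_p}\le CK^\theta\,\|H_{Kt}F(\cdot,t)\|_{X_p}.
\]
\end{lemma}

\begin{proof}
Let $r_t=H_tF(\cdot,t)/H_{Kt}F(\cdot,t)$, with $r_t=0$ if $F(\cdot,t)=0$ almost everywhere. With $s=Kt$, we have
\begin{equation}\label{ratio}
\frac{G_{\sqrt t}(z)}{G_{\sqrt s}(z)}=K^{1/2}\exp\Big(-\frac{(K-1)z^2}{4s}\Big).
\end{equation}
In particular $0\le r_t\le K^{1/2}$.

We claim that $H_sr_t\le C$. Let $I$ be an interval of length $\sqrt s$ and let $5I$ be the concentric interval five times as long. Split $F(\cdot,t)=F_1+F_2$, where $F_1=F(\cdot,t)\chi_{5I}$. For $|z|\ge2\sqrt s$ the ratio \eqref{ratio} is at most $K^{1/2}e^{1-K}\le1$. Thus $H_tF_2\le H_sF(\cdot,t)$ on $I$. Moreover,
\[
\int_IH_tF_1\le\|F_1\|_1,\qquad H_sF(\cdot,t)\ge(4\pi s)^{-1/2}e^{-9/4}\|F_1\|_1\quad\text{on }I.
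\]
It follows that $\int_Ir_t\le C|I|$. The claim follows by summing over a partition of $\R$ into such intervals.

Consider the linear operator $(TE)(\cdot,t)=r_t\,H_{Kt}E(\cdot,t)$. By \eqref{vec}, its norm on $X_q$ is at most $C_qK^{1/2}$ for all $1<q<\infty$. On $X_2$ it is smaller. Indeed, for each $t$,
\[
\int_\R r_t^2\,|H_sE|^2\le K^{1/2}\int_\R r_t\,H_s(|E|^2)=K^{1/2}\int_\R|E|^2\,H_sr_t\le CK^{1/2}\int_\R|E|^2,
\]
so the norm on $X_2$ is at most $CK^{1/4}$. If $p\ne2$, choose $q\in(1,\infty)$ so that $p$ lies strictly between $2$ and $q$, and apply the Riesz--Thorin theorem for $L^2$-valued functions. In all cases the norm of $T$ on $X_p$ is at most $CK^\theta$ for some $\theta<1/2$.

Finally, $G_{\sqrt s}\le\sqrt2\,G_{\sqrt{2s}}$. With $E(\cdot,t)=H_{Kt}F(\cdot,t)$ we obtain
\[
H_tF(\cdot,t)=r_tE(\cdot,t)\le\sqrt2\,r_tH_{Kt}E(\cdot,t)=\sqrt2\,(TE)(\cdot,t).\qedhere
\]
\end{proof}

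We can now prove the one-sided Littlewood--Paley inequality.

\begin{proposition}\label{onesided}
We have $\|f'\|_p\le C\|(u_t)_+\|_{X_p}$.
\end{proposition}

\begin{proof}
Write $\mu=u_t$, $A=\|\mu\|_{X_p}$ and $A_+=\|\mu_+\|_{X_p}$. Since $\mu=\partial_xH_tf'$, the quantity $A$ is finite and comparable to $\|f'\|_p$ by \eqref{LP2}. For $\lambda>0$,
\begin{equation}\label{split}
\mu(\cdot,(1+\lambda)t)=H_{\lambda t}\mu_+(\cdot,t)-H_{\lambda t}\mu_-(\cdot,t).
\end{equation}
By a change of variables in $t$, the $X_p$ norm of the left-hand side is $(1+\lambda)^{-1/2}A$. We apply in turn \eqref{split} with $\lambda=1$, Lemma \ref{slow}, and \eqref{split} with $\lambda=K$. Using \eqref{vec} for the terms containing $\mu_+$, we get
\begin{align*}
2^{-1/2}A&\le CA_++\|H_t\mu_-(\cdot,t)\|_{X_p}\\
&\le CA_++CK^\theta\|H_{Kt}\mu_-(\cdot,t)\|_{X_p}\\
&\le CK^\theta A_++CK^{\theta-1/2}A+CA_+.
\end{align*}
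Since $\theta<1/2$, we may fix $K$ so large that the term containing $A$ is absorbed on the left.
\end{proof}

It remains to insert the weight appearing in $D(f)$. We adapt the computations from Stein's proof of the $L^p$ bounds for the $g$-function \cite[Chapter IV, \S2]{St}.

\begin{proposition}\label{gap}
There is $c_p>0$ such that $D(f)\ge c_p\|f'\|_p^p$.
\end{proposition}

\begin{proof}
Normalize $\|f'\|_p=1$ and keep the notation of the previous proof. By Proposition \ref{onesided}, it suffices to bound $A_+$ by a constant times a positive power of $D(f)$.

For $p=2$ we have $A_+^2=D(f)$. For $p<2$, H\"older's inequality gives
\[
A_+^p=\int_\R\Big(V^{p-2}\int_0^\infty\mu_+^2\,\d t\Big)^{p/2}V^{p(2-p)/2}\,\d x\le D(f)^{p/2}\|V\|_p^{p(2-p)/2}\le CD(f)^{p/2}.
\]

Let $p>2$. By duality, $A_+^2$ is the supremum of $\iint\mu_+^2h$ over nonnegative $h\in C_c^\infty(\R)$ with $\|h\|_{p/(p-2)}=1$. By \eqref{split} and Jensen's inequality, $\mu_+(\cdot,2t)^2\le H_t(\mu_+(\cdot,t)^2)$. Hence
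\[
\iint\mu_+^2h\le2\iint\mu_+^2\,H_th.
\]
For $\varepsilon>0$ put
\[
\rho=(\varepsilon^2+u_x^2)^{1/2},\qquad\kappa=\frac1{2p-3},\qquad a=\frac1{1-\kappa},\qquad q=\frac{2p}{2p-3},\qquad Z(\cdot,t)=H_t(h^a).
\]
Then $\|h^a\|_q=1$, $(H_th)^a\le Z$ and $\kappa(p-2)=(1-\kappa)/2$. H\"older's inequality yields
\begin{equation}\label{holder}
\iint\mu_+^2\,H_th\le\Big(\iint\rho^{p-2}\mu_+^2\Big)^\kappa\Big(\iint\rho^{-1/2}\mu^2Z\Big)^{1-\kappa}.
\end{equation}

To bound the last factor, let $w=\rho^{3/2}-\varepsilon^{3/2}$. The function $u_x$ solves the heat equation, so \eqref{regularized} with exponent $3/2$ gives $w_{xx}-w_t\ge\frac34\rho^{-1/2}\mu^2$. We also have $0\le w\le|u_x|^{3/2}$ and $|w_x|\le\frac32V^{1/2}|\mu|$. Since $Z_t=Z_{xx}$,
\[
\frac{\d}{\d t}\int_\R wZ=-\int_\R(w_{xx}-w_t)Z-2\int_\R w_xZ_x.
\]
Integrating in $t$ and using $\frac3{2p}+\frac1q=1$, we obtain
\begin{align*}
\frac34\iint\rho^{-1/2}\mu^2Z&\le\int_\R|f'|^{3/2}h^a+3\iint V^{1/2}|\mu||Z_x|\\
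&\le\|f'\|_p^{3/2}\|h^a\|_q+3\|V\|_p^{1/2}\|\mu\|_{X_p}\|Z_x\|_{X_q}\le C,
\end{align*}
by \eqref{LP2}. This bound is independent of $\varepsilon$. As $u_x$ is bounded and $\iint\mu^2<\infty$, we may let $\varepsilon\to0$ in \eqref{holder}. We conclude that $A_+^2\le CD(f)^\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{stable} and \ref{poisson}}

\subsection{Strict contraction on the line}
Lemma \ref{deficit} and Proposition \ref{gap} give
\[
\|(M_Gf)'\|_p^p\le\big(1-p(p-1)c_p\big)\|f'\|_p^p
\]
for nonnegative $f\in C_c^\infty(\R)$. By the reduction in Section 2, this proves Theorem \ref{main}(i).

We turn to Theorem \ref{stable}. Let $p\ge2$, and let $f\in C_c^\infty(\R)$ be nonnegative with $\|f'\|_p=1$. Write $u=f*G_{\sqrt t}$ and $\tilde u=f*\varphi_{\sqrt t}$, and suppose that $\delta=\|\varphi-G\|_*\le1$. Define
\[
J(v)=p(p-1)\iint|v_x|^{p-2}(v_{xx})_-(v_t)_-.
\]
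Lemma \ref{backward} gives $\|(M_\varphi f)'\|_p^p\le J(\tilde u)$. On the other hand, \eqref{energy} and Proposition \ref{gap} give
\[
J(u)=1-p(p-1)D(f)\le1-p(p-1)c_p.
\]
The function $\psi=\varphi-G$ is even, so $\psi'$ and $x\psi$ have integral zero. By \eqref{derivatives} and \eqref{LP},
\[
|\tilde u_x-u_x|\le C\delta V,\qquad\|\tilde u_{xx}-u_{xx}\|_{X_p}+\|\tilde u_t-u_t\|_{X_p}\le C\delta.
\]
Put $\beta=\min\{1,p-2\}$ if $p>2$, and $\beta=1$ if $p=2$. Then $\big||\tilde u_x|^{p-2}-|u_x|^{p-2}\big|\le C\delta^\beta V^{p-2}$, and consequently
\[
|J(\tilde u)-J(u)|\le C\iint V^{p-2}\Big(\delta^\beta|\tilde u_{xx}||\tilde u_t|+|\tilde u_{xx}-u_{xx}||\tilde u_t|+|u_{xx}||\tilde u_t-u_t|\Big)\le C\delta^\beta.
\]
In the last step we used the Cauchy--Schwarz inequality in $t$ and H\"older's inequality in $x$. Thus $J(\tilde u)\le1-p(p-1)c_p/2$ when $\delta$ is small, uniformly in $f$.

Dilating $\varphi$ does not change $M_\varphi$. The functions $(1-x^2/(4\nu))_+^\nu$ and their first two derivatives are bounded by $C(1+x^2)e^{-x^2/8}$ for $\nu\ge4$, and they converge locally uniformly to $e^{-x^2/4}$ and its derivatives. After normalization they therefore converge to $G$ in $\|\cdot\|_*$. This completes the proof of Theorem \ref{stable}.

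\subsection{The cases of equality}
Let $\varphi\in\{G,P\}$. By \eqref{CS}, we only need lower bounds for $\gamma_\varphi$.

First take $f(x)=(1-|x|)_+$ on $\R$. For $|x|\le1/2$ we have $f(x+y)+f(x-y)\le2f(x)$ for all $y$. This follows from concavity if both points lie in $[-1,1]$, and from $2f(x)\ge1$ otherwise. Thus $M_\varphi f=f$ on $[-1/2,1/2]$, and Lemma \ref{dimension} gives $\gamma_\varphi(d,\infty)\ge1$ for all $d$. Since $M_\varphi f(0)=1$ and $M_\varphi f$ vanishes at infinity, we also get $\gamma_\varphi(1,1)\ge1$.

For $p=2$ and $d=2$, take
\[
f(x)=\min\Big\{1,\frac{(\log(R/|x|))_+}{\log R}\Big\},\qquad\|\nabla f\|_2^2=\frac{2\pi}{\log R}.
\]
The radial function $M_\varphi f$ equals $1$ on $|x|=1$. By scaling, $M_\varphi f\le Mf\le C/\log R$ on $|x|=R$. The Cauchy--Schwarz inequality along rays gives, for large $R$,
\[
\|\nabla M_\varphi f\|_2^2\ge\Big(1-\frac C{\log R}\Big)^2\frac{2\pi}{\log R}.
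\]
Letting $R\to\infty$ and using Lemma \ref{dimension}, we obtain $\gamma_\varphi(d,2)\ge1$ for all $d\ge2$. This proves Theorem \ref{main}(ii).

Finally let $\varphi=P$, $d=1$ and $1<p<\infty$. For $R>1$ consider
\[
f(x)=\frac12\log\frac{R^2+x^2}{1+x^2},\qquad f*P_t(x)=\frac12\log\frac{(R+t)^2+x^2}{(1+t)^2+x^2}.
\]
The derivative in $t$ of the second expression has the sign of $x^2-(R+t)(1+t)$. Hence $M_Pf=f$ on $[-\sqrt R,\sqrt R]$. As $R\to\infty$, we have $f'\to-x/(1+x^2)$ in $L^p(\R)$. It follows that $\gamma_P(1,p)\ge1$, which proves the first assertion of Theorem \ref{poisson}.

\subsection{Failure for small exponents}
From now on $d\ge2$. We write $T_t$ for the heat semigroup if $\varphi=G$, and for the Poisson semigroup if $\varphi=P$.

Let $p=1$. If $w\ge0$ is a Lipschitz function on $[0,\infty)$ tending to $0$, then
\[
\int_0^\infty|w'(r)|r^{d-1}\,\d r\ge(d-1)\int_0^\infty w(r)r^{d-2}\,\d r,
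\]
with equality if $w$ is nonincreasing. For $f=(1-|x|)_+$ we have $M_\varphi f\ge f$ and $M_\varphi f>0$ everywhere. Therefore $\|\nabla M_\varphi f\|_1>\|\nabla f\|_1$.

Now let $1<p<2$ if $\varphi=G$, and $1<p<2-1/d$ if $\varphi=P$. Put
\[
f(x)=\min\{1,|x|^{-\sigma}\},\qquad\sigma=\frac{d-p}{p-1}.
\]
The conditions on $p$ say that $\sigma>d-2$ and $\sigma>d-1$, respectively.

We claim that $M_\varphi f\not\equiv f$. Otherwise $g=f-T_1f$ is continuous and nonnegative, $g(0)>0$, and $\sum_{k\ge0}T_kg\le f$ by telescoping. Let $|x|$ be large. We have $T_kg(x)\ge c|x|^{-d}$ for $|x|^2\le k\le2|x|^2$ in the heat case, and for $|x|\le k\le2|x|$ in the Poisson case. Thus $f(x)\ge c|x|^{2-d}$ or $f(x)\ge c|x|^{1-d}$, respectively, which is a contradiction.

Among radial Lipschitz functions that equal $1$ on the unit ball and vanish at infinity, $f$ is the unique minimizer of $\|\nabla\cdot\|_p$. This is the equality case of H\"older's inequality
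\[
1\le\int_1^\infty|w'|\,\d r\le\Big(\int_1^\infty|w'|^pr^{d-1}\,\d r\Big)^{1/p}\Big(\int_1^\infty r^{-\frac{d-1}{p-1}}\,\d r\Big)^{1-1/p}.
\]
Since $M_\varphi f$ belongs to this class, $\|\nabla M_\varphi f\|_p>\|\nabla f\|_p$. The functions $f_n=(f-1/n)_+$ lie in $W^{1,p}(\R^d)$ and satisfy $\|\nabla f_n\|_p\le\|\nabla f\|_p$. Also $M_\varphi f_n\to M_\varphi f$ uniformly. By lower semicontinuity, $\gamma_\varphi(d,p)>1$.

\subsection{Failure for large exponents}
Let $2<p<\infty$ if $\varphi=G$, and $3<p<\infty$ if $\varphi=P$. By Lemma \ref{dimension}, it suffices to work in $\R^2$. Write $Sf=\sup_{t>0}T_tf$, without absolute values. Where $\nabla f\ne0$ and $e=\nabla f/|\nabla f|$, recall that
\[
\Delta_pf=\operatorname{div}(|\nabla f|^{p-2}\nabla f)=|\nabla f|^{p-2}\big(\Delta f+(p-2)\partial_{ee}f\big).
\]
We construct $f$ such that $\{Sf>f\}$ is nonempty and lies in a disc on which $\Delta_pf<0$.

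Let $k(r)=-\log r$ in the heat case and $k(r)=1/r$ in the Poisson case. Then $\Gamma(x)=k(|x|)/(2\pi)$ is the fundamental solution of $-\Delta$ or $(-\Delta)^{1/2}$, respectively. For $\mu\in C_c^\infty(\R^2)$,
\begin{equation}\label{potential}
T_t(\Gamma*\mu)-\Gamma*\mu=-\int_0^tT_s\mu\,\d s.
\end{equation}

For $a>0$ consider $v(x)=k(|x-(a,1)|)+k(|x-(a,-1)|)$. The vector $\nabla v(0)$ is a nonzero multiple of $(1,0)$. As $a\to0$,
\[
\Delta v(0)+(p-2)\partial_{11}v(0)\to2k''(1)+2(p-1)k'(1)=\begin{cases}2(2-p),&\varphi=G,\\2(3-p),&\varphi=P.\end{cases}
\]
Fix $a$ so small that the left-hand side is negative, and mollify the two point sources. We obtain a nonnegative $\mu_0\in C_c^\infty(\R^2)$ vanishing near $0$, and a closed disc $U=\{|x|\le2\rho\}$, such that $\nabla(\Gamma*\mu_0)\ne0$ and $\Delta_p(\Gamma*\mu_0)<0$ on $U$.

Choose $\chi,\eta\in C_c^\infty(\R^2)$ with values in $[0,1]$ as follows. The function $\chi$ vanishes near $0$ and equals $1$ on $\{\rho\le|x|\le2\rho\}$. The function $\eta$ is supported in $B(0,\rho/4)$ and $\eta(0)=1$. If $|x|\ge2\rho$, then every point of the disc $B(3\rho x/(2|x|),\rho/4)$ is closer to $x$ than every point of $B(0,\rho/4)$, and $\chi=1$ on the former disc. Since the kernels are radially decreasing,
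\begin{equation}\label{screen}
T_s\eta(x)\le T_s\chi(x)\qquad\text{for }|x|\ge2\rho,\ s>0.
\end{equation}

Put $\mu=\mu_0+\delta(\chi-\eta)$ and $f=\Gamma*\mu$. We take $\delta>0$ so small that $\nabla f\ne0$ and $\Delta_pf<0$ on $U$. The function $f$ is smooth and Lipschitz, and $\nabla f=O(1/|x|)$, so $\nabla f\in L^p(\R^2)$. By \eqref{potential} and \eqref{screen}, the nonnegative Lipschitz function $g=Sf-f$ vanishes for $|x|\ge2\rho$. Since $\mu(0)=-\delta<0$, \eqref{potential} also gives $g(0)>0$. By convexity and integration by parts,
\begin{equation}\label{increase}
\|\nabla Sf\|_p^p\ge\|\nabla f\|_p^p+p\int_U|\nabla f|^{p-2}\nabla f\cdot\nabla g=\|\nabla f\|_p^p-p\int_Ug\,\Delta_pf>\|\nabla f\|_p^p.
\end{equation}

In the Poisson case $f=O(1/|x|)$, so $f\in W^{1,p}(\R^2)$. Moreover $f>0$. Outside $U$ this follows from \eqref{screen} and $\Gamma=\int_0^\infty P_s\,\d s$, and on $U$ it holds if $\delta$ is small enough. Hence $M_Pf=Sf$, and \eqref{increase} completes the proof of Theorem \ref{poisson}.

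In the heat case $\int\mu>0$, so $f\to-\infty$ at infinity. The functions $f_n=(f+n)_+$ are Lipschitz with compact support, and $\|\nabla f_n\|_p\le\|\nabla f\|_p$. We claim that
\[
M_Gf_n-n=S(\max\{f,-n\})\to Sf\quad\text{pointwise}.
\]
The left-hand side is at least $Sf$. Fix $x$ and choose $N$ with $-N<f(x)$. There is $t_0$ such that, for all $n\ge N$ and $t\ge t_0$,
\[
T_t(\max\{f,-n\})(x)\le-N+T_tf_N(x)\le f(x).
\]
For $t\le t_0$ we have $T_t(\max\{f,-n\})(x)\to T_tf(x)$ uniformly, because $\max\{f,-n\}-f$ has at most logarithmic growth and vanishes on discs exhausting $\R^2$. This proves the claim. The functions $M_Gf_n-n$ are uniformly Lipschitz, so the convergence is locally uniform. By \eqref{increase} and lower semicontinuity, $\|\nabla M_Gf_n\|_p>\|\nabla f_n\|_p$ for large $n$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Concluding remarks}
We have not determined the value of $\gamma_G(1,p)$. The example $(1-|x|)_+$ gives $\gamma_G(1,p)\ge2^{-1/p}$, and for $p=2$ our argument gives the explicit bound
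\[
\gamma_G(1,2)^2\le\frac{69}{70}.
\]
Indeed, for $F\ge0$ the quantity $s^{1/2}\|H_sF\|_2^2$ is nondecreasing in $s$, because $s^{1/2}G_{\sqrt{2s}}$ is pointwise nondecreasing. Using \eqref{split} with $\lambda=1$ and $\lambda=49$, we get
\[
\tfrac12A^2\le A_+^2+\|H_t\mu_-(\cdot,t)\|_{X_2}^2\le A_+^2+7\big(A/\sqrt{50}+A_+\big)^2.
\]
This forces $A_+^2\ge A^2/70$. It remains to use $\|f'\|_2^2=2A^2$ and Lemma \ref{deficit}.

Our results do not decide whether $\gamma_P(d,p)=1$ when $d\ge2$, $2-1/d\le p\le3$ and $p\ne2$. Theorem \ref{stable} is perturbative, and it does not reach the centered Hardy--Littlewood operator, which corresponds to $\nu=0$.

\end{document}
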